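\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{bew}{\par\noindent\textbf{Proof: }}{\hfill$\square$\par\medskip}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Hk}{\mathbb{H}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
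\newcommand{\Sym}{\operatorname{Sym}}

\title{Hochschild Cohomology of Singular Spaces via Kashiwara's Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, the Hochschild complex of a morphism of complex
spaces or noetherian schemes is quasi-isomorphic to the exterior algebra
of its cotangent complex. This is due to Buchweitz--Flenner and to
Schuhmacher, who proved it for simplicial objects in good pairs of
categories. We give a short proof in that generality. The Koszul algebra
of the diagonal maps onto an explicit DG-algebra, modelled on a complex
of Kashiwara, and we lift the differential along this map, one generator
at a time. The result is a resolution of the diagonal whose restriction
to the diagonal is, by construction, the algebra of differential forms.
\end{abstract}

\tableofcontents

\section*{Introduction}

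The good pairs of categories of Bingener and Kosarew \cite{BK} allow one
to treat affine schemes and Stein compacts at the same time. The main
result of Schuhmacher's paper \cite{Sch} is a
Hochschild--Kostant--Rosenberg (HKR) theorem for simplicial algebras in
such a pair, which is Theorem~\ref{HKR} below. Its geometric form
concerns a morphism $X\to Y$ of complex spaces, or a morphism of finite
type of noetherian schemes over $\QQ$, all spaces being paracompact and
separated. It expresses the Hochschild complex in terms of the cotangent
complex:
\begin{equation}\label{main}
\Hk(X/Y)\;\cong\;\bigoplus_{j\ge0}\wedge^j\LL(X/Y)[j]
\qquad\text{in } D(X).
\end{equation}
Two decompositions of Hochschild cohomology follow, the second one for
smooth $X$:
\[
\HH^n(X/Y,\sF)\cong\bigoplus_{i+j=n}\Ext^i_X(\wedge^j\LL(X/Y),\sF),
\qquad
\HH^n(X)\cong\bigoplus_{i+j=n}H^i(X,\wedge^j\sT_X).
\]
We give a new proof of all these statements.

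For rings, \eqref{main} goes back to Quillen \cite{Qu}; the textbook
proof compares the bar complex of a free resolution with its
differential forms \cite[\S5.4]{Lo}. The topological counterpart is the
model of the free loop space of Vigu\'e-Poirrier and Sullivan \cite{VS},
which can be derived from an exponential formula for a model of the path
space \cite[\S15]{FHT}. Smooth schemes were treated by Swan \cite{Sw}
and Yekutieli \cite{Ye}. For singular complex spaces, Schuhmacher
develops a theory of graded regular sequences, deforms the differential
to the normal cone, and corrects the resulting Koszul complex by two
further families of generators. Buchweitz and Flenner \cite{BF3}
exponentiate a universal Atiyah class, and then construct a resolution
on which they can show that the resulting map is bijective. There are
also proofs within derived algebraic and analytic geometry
\cite{TV,BN,KKM}.

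Our argument is the following. Let $A$ be a free DG-algebra with
generators $t$, let $R=A\ot A$, and let $\Lambda=A[dt]$ be the algebra
of differential forms. One wants a differential on $K=R[e_t]$ that makes
$K$ a resolution of $A$ and turns the obvious bijection
$K\ot_RA\to\Lambda$, $e_t\mapsto dt$, into a chain map. We factor the
map $K\to\Lambda$ into two surjections
\[
K\longrightarrow Q\longrightarrow\Lambda ,
\]
where $Q$ is an explicit DG-algebra over $R$ that is visibly a
resolution of $A$. Since $Q$ is a resolution, its differential lifts to
$K$ without obstruction, and no comparison map remains to be examined.
The whole construction is contained in subsections~\ref{secQ}
and~\ref{secK}. It involves first derivatives only, so questions of
convergence do not arise. It needs no bar complex, connection,
exponential or completion, and it does not use the classical HKR
theorem. The simplicial case requires no additional argument.

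For a manifold, $Q$ is the complex introduced by Kashiwara, see
\cite[Chapter~5]{KS}. Grivaux \cite[\S\S2.2, 3.1]{Gr} describes its
algebra structure and compares it locally with a Koszul complex; that
comparison is the first step of our induction. Reading
$f\mapsto f+\eps\,df$ as a loop is the point of view of \cite{BN}. The
existence of a resolution $K$ with $K\ot_RA\cong\Lambda$ was proved for
complex spaces and schemes in \cite[\S2]{BF3}, also with an induction
over the generators and an Euler derivation. What is new here, to our
knowledge, is to form Kashiwara's complex for a DG-algebra and to obtain
$K$ by lifting its differential.

Sections~\ref{pairs} and~\ref{hoch} contain the definitions and three
elementary facts. The main theorem is proved in section~\ref{dec}, and
section~\ref{appl} translates it into geometry. From \cite{Sch} we take
only definitions and axioms; references are to the arXiv version.

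\medskip\noindent\textbf{Conventions:}
DG-algebras are graded commutative and lie in degrees $\le0$. Their
differentials have degree $+1$ and are written $\partial$ unless stated
otherwise. The degree of $x$ is $|x|$, and $B^0$ is the degree zero part
of $B$. We write $B[E]$ for the $B$-algebra which is polynomial on the
even and exterior on the odd elements of $E$.

\section{Good pairs of categories}\label{pairs}

\subsection{Free algebras and resolvents}

We fix a good pair $(\sC,\sM)$ that has the trivial marking on $\sM$ and
satisfies the axioms (N) and (F2) of \cite[\S1]{Sch}. These are the
hypotheses of \cite[\S3]{Sch}, except that the marking on $\sC$ need not
be balanced or convex. Thus $\sC$ is a category of noetherian rings with
fibred sums $\ot$ and free algebras $k\langle T\rangle$, and $\sM$ is a
category of modules over them. For schemes, $k\langle T\rangle$ is the
polynomial ring. For complex spaces, $k$ is the ring of holomorphic
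functions on a semianalytic Stein compact, $k\langle T\rangle$ is the
ring of its product with a closed polydisc with coordinates $T$, and
$\ot$ is the analytic tensor product. Besides universal properties, we
use only the following.
\begin{enumerate}
\item[(P1)] Quotients of finite modules are the usual ones, and the
projection of an algebra of $\sC$ onto a quotient ring is a morphism of
$\sC$ (axiom (S1)).
\item[(P2)] For a finite set $T$ of generators of degree $0$, the
algebra $k\langle T\rangle$ is flat over $k[T]$ (axiom (F2)).
\item[(P3)] Free generators of negative degree are polynomial variables,
that is, $B\langle E\rangle=B[E]$ \cite[(7.6)]{BK}. A morphism may send
them to arbitrary elements of the same degree.
\item[(P4)] The module of differentials of a free algebra
$k\langle T\rangle$ is free on the $dt$, $t\in T$ (axiom (F7)).
\end{enumerate}

Let $\sN$ be a \textbf{simplicial scheme}, that is, a collection of
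nonempty finite sets closed under passage to nonempty subsets. An
\textbf{$\sN$-object} is a family $(B_\alpha)_{\alpha\in\sN}$ with
compatible restriction maps $B_\alpha\to B_\beta$ for
$\alpha\subseteq\beta$. In a free algebra, each generator $t$ is
attached to a simplex $\alpha(t)$. The component at $\alpha$ is free on
those $t$ with $\alpha(t)\subseteq\alpha$, of which there are finitely
many in each degree, and the restriction maps send $t$ to $t$.

All algebras and modules in sections~\ref{pairs}--\ref{dec} are
$\sN$-objects. Tensor products, surjectivity and quasi-isomorphisms are
understood componentwise, and we omit the index $\alpha$. \emph{Whenever
we choose an element for a generator $t$, we choose it in the component
$\alpha(t)$ and use its restrictions in the components
$\alpha\supseteq\alpha(t)$.} In this way all our maps commute with
restriction.

A \textbf{resolvent} of a DG-algebra $C$ over $B$ is a free DG-algebra
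over $B$ with a surjective quasi-isomorphism of $B$-algebras to $C$. All
our choices are made with the following lemma.

\begin{lemma}\label{lift}
Let $p:M\to M'$ be a surjective quasi-isomorphism of complexes of
abelian groups. If $x\in M$ is a cycle and $p(x)=\partial y$, then there
is a $w\in M$ with $\partial w=x$ and $p(w)=y$.
\end{lemma}
\begin{bew}
Choose $v$ with $p(v)=y$. Then $x-\partial v$ is a cycle of the acyclic
complex $\ker p$, so it equals $\partial u$ with $p(u)=0$. Put $w=v+u$.
\end{bew}

\subsection{The diagonal}\label{diag}

Fix a homomorphism $k\to a$ of $\sN$-objects in $\sC$ and a resolvent
$A=k\langle T\rangle$ of $a$ over $k$. Let $R=A\ot_kA$, with
multiplication $\mu:R\to A$. We write $\iota'(f)=f'=f\ot1$ and
$\iota''(f)=f''=1\ot f$. By (P3),
\begin{equation}\label{poly}
A=A^0[\,t:|t|<0\,],\qquad R=R^0[\,t',t'':|t|<0\,].
\end{equation}

\begin{lemma}\label{koszul}
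The Koszul complex of the elements $t''-t'$, $|t|=0$, over $R^0$ is a
resolution of $A^0$ via $\mu$.
\end{lemma}
\begin{bew}
Via $\iota'$, the ring $R^0$ is the free $A^0$-algebra on the $t''$ of
degree $0$. The $t''-t'$ form a regular sequence in the polynomial ring
$A^0[t'']$, so by (P2) the Koszul complex is exact in negative degrees.
By (P1), the projection $q$ of $R^0$ onto its quotient by the $t''-t'$
is a morphism of $\sC$. We have $q\iota'=q\iota''$, because this holds
on generators. Hence $q=q\iota'\mu$, because this holds after
composition with $\iota'$ and with $\iota''$. So
$\ker\mu\subseteq\ker q$ in $R^0$, and the other inclusion is clear.
\end{bew}

The algebra of differential forms, called
$\operatorname{tot}(\wedge\Omega_{A/k})$ in \cite{Sch}, is
$\Lambda=\Sym_A(\Omega_{A/k}[1])$. It is the direct sum of the
subcomplexes $\Lambda_j=\wedge^j\Omega_{A/k}[j]$, and we put
$\Lambda_+=\bigoplus_{j\ge1}\Lambda_j$. The universal derivation is a
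derivation $d:A\to\Lambda_1$ of degree $-1$. By (P4) and the definition
of the differential of $\Lambda$,
\begin{equation}\label{forms}
\Lambda=A[\,dt:t\in T\,],\qquad \partial d=-d\partial .
\end{equation}
The module $\Omega_{A/k}$ is defined as a quotient of $R$, in which
$f\ot g$ has the class $f\,dg$ \cite[(6.12)]{BK}. After the shift, the
projection becomes a map $\delta:R\to\Lambda_1$ of degree $-1$ with
$\delta(f'g'')=(-1)^{|f|}f\,dg$. Geometrically, $\delta$ differentiates
in the second variable and restricts to the diagonal. It satisfies
\begin{equation}\label{delta}
\delta\iota'=0,\qquad \delta\iota''=d,\qquad
\partial\delta=-\delta\partial,\qquad
\delta(rs)=\delta(r)\mu(s)+(-1)^{|r|}\mu(r)\delta(s).
\end{equation}
Indeed, by the universal property of $\ot$ it suffices to check the last
two rules on elementary tensors, where they are the corresponding rules
for $d$.

\section{Hochschild complexes}\label{hoch}

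\begin{definition}[{\cite[\S2.2]{Sch}}]
Let $S$ be a resolvent of $A$ over $R$. The \textbf{Hochschild complex}
is $\Hk(a/k)=S\ot_Ra$. The \textbf{cotangent complex} is
$\LL_{a/k}=\Omega_{A/k}\ot_Aa$.
\end{definition}

Since $a$ is a quotient of $R$ and of $A$, these are ordinary tensor
products by (P1). The following standard argument allows us to work with
a resolvent of our own choice.

\begin{proposition}\label{compare}
Let $K$ and $S$ be resolvents of $A$ over $R$, where $K$ has generators
of negative degree only. Then there is a quasi-isomorphism
$K\ot_Ra\to S\ot_Ra$ of DG-algebras over $a$.
\end{proposition}
\begin{bew}
We define a morphism $\varphi:K\to S$ of DG-algebras over $R$,
compatible with the maps to $A$, on the generators $e$ in order of
decreasing degree. To obtain $\varphi(e)$, apply Lemma~\ref{lift} to
$S\to A$, the cycle $\varphi(\partial e)$, and the image of $e$ in $A$.
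Then $\varphi$ is a quasi-isomorphism.

Filter $S$ by the degree of the monomials in its generators of negative
degree. This filtration splits if differentials are ignored, and its
quotients are sums of shifts of $R\ot_{R^0}S^0$, where $S^0$ is flat
over $R^0$ by (P2). Hence $S\ot_R-$ preserves quasi-isomorphisms, and
likewise $K\ot_R-$. We may therefore test $\varphi\ot_Ra$ after
replacing $a$ by a semifree resolution over $R$, and tensoring with a
semifree module preserves quasi-isomorphisms.
\end{bew}

\section{The decomposition of the Hochschild complex}\label{dec}

In subsections~\ref{secQ} and~\ref{secK} we suppose that
$\QQ\subseteq A$. They use only Lemmas~\ref{lift} and~\ref{koszul} and
the formulas \eqref{poly}--\eqref{delta}, which are statements about
ordinary rings and modules.

\subsection{Kashiwara's complex for a DG-algebra}\label{secQ}

Let $N$ be the derivation of $\Lambda$ that multiplies $\Lambda_j$ by
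$j$. Adjoin an exterior variable $\eps$ of degree $+1$, with
$\partial\eps=N\eps=0$, and put
\[
Q=\Lambda\oplus\eps\Lambda_+\subseteq\Lambda[\eps],\qquad
D=\partial+\eps N .
\]
Explicitly,
$D(\omega+\eps\eta)=\partial\omega+\eps(N\omega-\partial\eta)$. This is
a derivation of the algebra $Q$, and $D^2=0$ since $N$ commutes with
$\partial$. The projections $Q\to\Lambda\to A$ are morphisms of
DG-algebras.

\begin{lemma}\label{Q}
The inclusion $A\to Q$ is a quasi-isomorphism. The map
\[
\rho:R\longrightarrow Q,\qquad \rho(r)=\mu(r)+\eps\,\delta(r),
\]
is a morphism of DG-algebras, and for all $f\in A$ we have
\begin{equation}\label{key}
\rho(f')=f,\qquad \rho(f''-f')=\eps\,df=D(df)+d(\partial f).
\end{equation}
\end{lemma}
\begin{bew}
The complex $Q$ is the direct sum of $A$ and the subcomplexes
$\Lambda_j\oplus\eps\Lambda_j$, $j\ge1$, which are contracted by the
homotopy $\omega+\eps\eta\mapsto\eta/j$. By \eqref{delta}, $\rho$ is
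multiplicative and
$D\rho(r)=\partial\mu(r)-\eps\,\partial\delta(r)=\rho(\partial r)$.
Finally, \eqref{key} follows from \eqref{delta} and
$D(df)=\partial df+\eps\,df=-d(\partial f)+\eps\,df$.
\end{bew}

\subsection{Construction of the resolvent $K$}\label{secK}

Let $K=R[\,e_t:t\in T\,]$, where $e_t$ has degree $|t|-1$ and is
attached to the simplex $\alpha(t)$. Extend $\rho$ to a morphism of
graded algebras
\[
\rho:K\longrightarrow Q,\qquad \rho(e_t)=dt .
\]

\begin{theorem}\label{res}
The differential of $R$ extends to $K$ in such a way that $\rho$ is a
quasi-isomorphism of DG-algebras. Then $K$ is a resolvent of $A$ over
$R$, and $e_t\mapsto dt$ defines an isomorphism of DG-algebras
\[
K\ot_RA\;\cong\;\Lambda .
\]
\end{theorem}
\begin{bew}
For $n\ge0$, let $A_{(n)}$, $Q_{(n)}$ and $K_{(n)}$ be the subalgebras
of $A$, $Q$ and $K$ obtained by omitting the variables $t$, $dt$, $t'$,
$t''$, $e_t$ for all $t$ with $|t|<-n$. For reasons of degree, $A_{(n)}$
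and $Q_{(n)}$ are subcomplexes, and $d(A_{(n)})$ and $\rho(K_{(n)})$ lie
in $Q_{(n)}$. We construct the differential on $K_{(n)}$ by induction,
in such a way that
\[
(*_n)\qquad
\rho:K_{(n)}\to Q_{(n)}\text{ is a chain map, and }
\iota':A_{(n)}\to K_{(n)}\text{ is a quasi-isomorphism.}
\]
Condition $(*_n)$ implies that $\rho:K_{(n)}\to Q_{(n)}$ is a
\emph{surjective quasi-isomorphism}. It is surjective because $Q_{(n)}$
is generated by elements $f=\rho(f')$, $dt=\rho(e_t)$ and
$\eps\,dt=\rho(t''-t')$. It is a quasi-isomorphism because $\rho\iota'$
is the inclusion $A_{(n)}\to Q_{(n)}$, to which the homotopy of
Lemma~\ref{Q} applies.

\smallskip\noindent\textbf{Start.}
For $|t|=0$ put $\partial e_t=t''-t'$. Then $(*_0)$ holds by
\eqref{key} and Lemma~\ref{koszul}.

\smallskip\noindent\textbf{Induction step.}
Assume $(*_n)$, and let $t$ run through the generators of degree $-n-1$.
The element $z=\partial t$ is a cycle of $A_{(n)}$. So $z''-z'$ is a
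cycle of $K_{(n)}$, and $\rho(z''-z')=D(dz)$ by \eqref{key}.
Lemma~\ref{lift} gives a $w_t\in K_{(n)}$ with
\[
\partial w_t=z''-z',\qquad \rho(w_t)=dz .
\]
We define
\[
\partial e_t=t''-t'-w_t .
\]
Then $\partial^2e_t=0$, and by \eqref{key},
$\rho(\partial e_t)=D(dt)+dz-dz=D\rho(e_t)$. So $K_{(n+1)}$ is a
DG-algebra on which $\rho$ is a chain map.

Now use $u_t=\partial e_t$ as a variable in place of $t''$. Then
$\iota'$ is the composition of the morphisms of DG-algebras
\[
A_{(n+1)}=A_{(n)}[t]\longrightarrow K_{(n)}[t']\longrightarrow
K_{(n)}[t']\ot_\QQ\QQ[e_t,u_t]=K_{(n+1)} .
\]
The first arrow is a quasi-isomorphism: filter by polynomial degree in
the new variables, and on each quotient one finds a sum of shifts of
$A_{(n)}\to K_{(n)}$. The second one is a quasi-isomorphism because
$\QQ[e_t,u_t]$ has cohomology $\QQ$: the commutator of $\partial$ with
the derivation $u_t\mapsto e_t$, $e_t\mapsto0$ multiplies each monomial
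by its polynomial degree. This proves $(*_{n+1})$.

\smallskip\noindent\textbf{Conclusion.}
Passing to the union over $n$, we see that $\rho:K\to Q$ is a
quasi-isomorphism, so $K\to Q\to A$ is a resolvent. The morphism of
DG-algebras $K\to Q\to\Lambda$ restricts to $\mu$ on $R$. It therefore
induces a morphism of DG-algebras
$K\ot_RA=A[e_t]\to A[dt]=\Lambda$. This morphism sends $e_t$ to $dt$,
so it is bijective.
\end{bew}

\begin{example}
Let $|x|=|y|=0$ and $\partial t=xy$. The element $w=x'e_y+y''e_x$ has
the required boundary $x''y''-x'y'$, but
$\rho(w)=d(xy)+\eps\,dy\,dx$. A correct choice is
$w_t=\frac12(x'+x'')e_y+\frac12(y'+y'')e_x$. The two elements have the
same image in $\Lambda$; only $Q$ distinguishes them.
\end{example}

\subsection{The HKR theorem}

\begin{theorem}\label{HKR}
Let $k\to a$ be a homomorphism of $\sN$-objects in $\sC$ with
$\QQ\subseteq a$. For every resolvent $A$ of $a$ over $k$ and every
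resolvent $S$ of $A$ over $R$, there are quasi-isomorphisms
\[
\bigoplus_{j\ge0}\wedge^j\Omega_{A/k}[j]\longrightarrow
\bigoplus_{j\ge0}\wedge^j\LL_{a/k}[j]\longrightarrow
S\ot_Ra=\Hk(a/k)
\]
of simplicial DG-algebras of the pair $(\sC,\sM)$, the first over $A$
and the second over $a$.
\end{theorem}
\begin{bew}
The first map is $\Lambda\to\Lambda\ot_Aa$. It is a quasi-isomorphism
because $\Lambda$ is semifree over $A$. If $\QQ\subseteq A$, the second
map is
\[
\Lambda\ot_Aa\;\cong\;K\ot_Ra\longrightarrow S\ot_Ra,
\]
given by Theorem~\ref{res} and Proposition~\ref{compare}. If only $a$
contains $\QQ$, we first tensor $A$, $R$, $\Lambda$ and $S$ with $\QQ$.
This does not change $\Lambda\ot_Aa$ or $S\ot_Ra$. Being exact, it
preserves \eqref{poly}--\eqref{delta}, Lemma~\ref{koszul}, and the
properties of $S$ used in Proposition~\ref{compare}, so the same
argument applies. In either case the second map is a morphism of the
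pair by (P3), since its source $a[dt]$ is free on generators of negative
degree.
\end{bew}

\begin{remark}
In the derived category, the second map is inverse to the composition
\[
A\ot^{\mathbf L}_Ra\xleftarrow{\ \sim\ }Q\ot^{\mathbf L}_Ra
\longrightarrow\Lambda\ot_Aa ,
\]
as one sees by computing both derived tensor products with $K$. The
algebra $Q$ and the map $R\to Q$ are functorial in $k\to A$. Hence the
isomorphism in the derived category is natural in $k\to A$, and depends
neither on the generators nor on the elements $w_t$.
\end{remark}

\subsection{The decomposition of cohomology}

Choose $S$ with $S^0=R^0$, which is possible since $\mu$ is surjective.
The \textbf{Hochschild cohomology} with values in a simplicial
$a$-module $M$ is $\HH^n(a/k,M)=H^n\Hom_a(\Hk(a/k),M)$.

\begin{corollary}
If $\QQ\subseteq a$, then
$\HH^n(a/k,M)\cong\bigoplus_{i+j=n}
H^i\Hom_A(\wedge^j\Omega_{A/k},M)$.
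\end{corollary}
\begin{bew}
Each of the complexes $\Lambda\ot_Aa$ and $S\ot_Ra$ is the direct sum of
$a$ and its part of negative degree. The terms of that part are
projective simplicial modules: a nonconstant monomial in the generators
spans a module representing $M\mapsto M_\alpha$, where $\alpha$ is the
union of the simplices of its factors. So the second map of
Theorem~\ref{HKR} is a homotopy equivalence, and we may apply
$\Hom_a(-,M)$. Only the summands with $j\le n$ contribute to $H^n$.
\end{bew}

\section{Application to complex spaces and schemes}\label{appl}

\subsection{The Hochschild complex of a morphism}

As in \cite[\S4]{Sch}, spaces are paracompact and separated. Let
$X\to Y$ be a morphism of complex spaces, or a morphism of finite type
of noetherian schemes over $\QQ$. Choose locally finite coverings of $Y$
and $X$ by semianalytic Stein compacts, respectively by affine open
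sets, such that each $X_i$ is a closed subspace of the product of some
$Y_{\tau(i)}$ with a polydisc, respectively with an affine space. Let
$\sN$ be the nerve of the covering of $X$, and let $X_*$ be the system
of the intersections $X_\alpha$. The rings
$k_\alpha=\Gamma(Y_{\tau(\alpha)},\Oh_Y)$ and
$a_\alpha=\Gamma(X_\alpha,\Oh_X)$ give a homomorphism $k\to a$ of
$\sN$-objects, which has a resolvent $A$ \cite[(8.8)]{BK}.

Choose $S$ with $S^0=R^0$. Then $\Hk(a/k)$ and $\LL_{a/k}$ consist of
finite free modules on each simplex, and define complexes $\Hk_*$ and
$\LL_*$ of coherent sheaves on $X_*$. The \textbf{Hochschild complex}
$\Hk(X/Y)$ is by definition the \v Cech complex $\check C(\Hk_*)$. As an
object of $D(X)$ it does not depend on the choices \cite[\S1.3]{BF2}.
One puts
\[
\HH^n(X/Y,\sF)=\Ext^n_X(\Hk(X/Y),\sF),
\]
and writes $\HH^n(X)$ if $Y$ is a point and $\sF=\Oh_X$. We need two
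standard facts.
\begin{enumerate}
\item[(a)] If the restriction to $X_*$ of an object $\sF$ of $D(X)$ is
isomorphic in $D(X_*)$ to a complex $\sF_*$ of coherent sheaves, then
$\sF\cong\check C(\sF_*)$ \cite[\S1.2]{BF2}.
\item[(b)] The cotangent complex $\LL(X/Y)$ restricts to $\LL_*$ in
$D(X_*)$ \cite[\S2]{BF1}.
\end{enumerate}

\subsection{The global decomposition}

\begin{theorem}\label{global}
There is an isomorphism
$\bigoplus_{j\ge0}\wedge^j\LL(X/Y)[j]\cong\Hk(X/Y)$ in $D(X)$, where
$\wedge^j$ is the derived exterior power.
\end{theorem}
\begin{bew}
In characteristic zero, $\wedge^j$ is a natural direct summand of the
$j$-th tensor power. Its derived functor therefore commutes with
restriction, and is computed by any bounded above complex of flat
modules. By (b), the left side restricts to
$\bigoplus_j\wedge^j\LL_*[j]$. Passing from finite modules to coherent
sheaves is exact, so this complex is quasi-isomorphic to $\Hk_*$ by
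Theorem~\ref{HKR}. Now apply (a).
\end{bew}

\begin{corollary}\label{ext}
For every $\Oh_X$-module $\sF$,
\[
\HH^n(X/Y,\sF)\cong\bigoplus_{i+j=n}\Ext^i_X(\wedge^j\LL(X/Y),\sF).
\]
\end{corollary}
\begin{bew}
By Theorem~\ref{global}, the left side is
$\prod_{j\ge0}\Ext_X^{n-j}(\wedge^j\LL(X/Y),\sF)$. The factors with
$j>n$ vanish, because $\wedge^j\LL(X/Y)$ has no cohomology in positive
degrees.
\end{bew}

\subsection{Manifolds and smooth schemes}

\begin{corollary}
Let $X$ be a complex manifold, or a smooth scheme of finite type over a
field of characteristic zero, with tangent sheaf $\sT_X$. Then
\[
\HH^n(X)\cong\bigoplus_{i+j=n}H^i(X,\wedge^j\sT_X).
\]
\end{corollary}
\begin{bew}
Here the cotangent complex is the locally free sheaf $\Omega_X$, and
$\Ext^i_X(\wedge^j\Omega_X,\Oh_X)=H^i(X,\wedge^j\sT_X)$. Apply
Corollary~\ref{ext}.
\end{bew}

\begin{remark}
In \cite{Sch} these sums are indexed by $i-j=n$. This is a sign slip,
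since $\Ext^n(C[j],-)=\Ext^{n-j}(C,-)$. For example, $\HH^1$ of the
affine line is the module of vector fields, which is the summand
$(i,j)=(0,1)$.
\end{remark}

\begin{thebibliography}{KKM}
\bibitem[BN]{BN} D. Ben-Zvi, D. Nadler: \emph{Loop spaces and
connections}, J. Topol. 5 (2012), 377--430.

\bibitem[BK]{BK} J. Bingener, with S. Kosarew: \emph{Lokale Modulr\"aume
in der analytischen Geometrie}, Vieweg, 1987. Statements are numbered as
quoted in \cite{Sch}.

\bibitem[BF1]{BF1} R.-O. Buchweitz, H. Flenner: \emph{A semiregularity
map for modules and applications to deformations}, Compositio Math. 137
(2003), 135--210.

\bibitem[BF2]{BF2} R.-O. Buchweitz, H. Flenner: \emph{Global Hochschild
(co-)homology of singular spaces}, Adv. Math. 217 (2008), 205--242;
arXiv:math/0606593.

\bibitem[BF3]{BF3} R.-O. Buchweitz, H. Flenner: \emph{The global
decomposition theorem for Hochschild (co-)homology of singular spaces
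via the Atiyah--Chern character}, Adv. Math. 217 (2008), 243--281;
arXiv:math/0606730.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas: \emph{Rational
Homotopy Theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem[Gr]{Gr} J. Grivaux: \emph{The Hochschild--Kostant--Rosenberg
isomorphism for quantized analytic cycles}, Int. Math. Res. Not. (2014);
arXiv:1109.0739.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira: \emph{Deformation
quantization modules}, Ast\'erisque 345 (2012); arXiv:1003.3304.

\bibitem[KKM]{KKM} J. Kelly, K. Kremnizer, D. Mukherjee: \emph{Analytic
Hochschild--Kostant--Rosenberg theorem}, arXiv:2111.03502.

\bibitem[Lo]{Lo} J.-L. Loday: \emph{Cyclic Homology}, 2nd ed.,
Grundlehren 301, Springer, 1998.

\bibitem[Qu]{Qu} D. Quillen: \emph{On the (co-)homology of commutative
rings}, Proc. Sympos. Pure Math. 17 (1970), 65--87.

\bibitem[Sch]{Sch} F. Schuhmacher: \emph{Hochschild cohomology for
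complex spaces and noetherian schemes}, arXiv:math/0303029. Journal
version: Homology Homotopy Appl. 6 (2004), 299--340.

\bibitem[Sw]{Sw} R. G. Swan: \emph{Hochschild cohomology of
quasiprojective schemes}, J. Pure Appl. Algebra 110 (1996), 57--80.

\bibitem[TV]{TV} B. To\"en, G. Vezzosi: \emph{Alg\`ebres simpliciales
$S^1$-\'equivariantes, th\'eorie de de Rham et th\'eor\`emes HKR
multiplicatifs}, Compositio Math. 147 (2011), 1979--2000.

\bibitem[VS]{VS} M. Vigu\'e-Poirrier, D. Sullivan: \emph{The homology
theory of the closed geodesic problem}, J. Differential Geom. 11 (1976),
633--644.

\bibitem[Ye]{Ye} A. Yekutieli: \emph{The continuous Hochschild cochain
complex of a scheme}, Canad. J. Math. 54 (2002), 1319--1337.
\end{thebibliography}

\end{document}
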